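\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Mon}{\operatorname{Mon}}

\title[Potential density on Lagrangian fibred hyperk\"ahler varieties]{A short proof of potential density on Lagrangian fibred hyperk\"ahler varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Gong's theorem that a hyperk\"ahler variety of known deformation type over a number field has potentially dense rational points once it has a rational Lagrangian fibration. Like Gong, we dominate the variety by a Shafarevich--Tate twist. We choose the twist by one explicit formula, valid in every Picard rank, and show that one of its birational models carries two regular Lagrangian fibrations. This removes the need for lattice theory modulo primes, for reflections in exceptional divisors, and for a transversality theorem for rational fibrations.
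\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rational points on a variety $X$ over a number field $k$ are \emph{potentially dense} if $X(K)$ is Zariski dense for some finite extension $K/k$. Campana's conjecture \cite{Cam04} predicts this property for all smooth projective varieties with trivial canonical bundle. It is classical for abelian varieties. Bogomolov and Tschinkel \cite{BT00} proved it for elliptic K3 surfaces, using the fact that such a surface is dominated by many of its Shafarevich--Tate twists. In higher dimensions, abelian fibrations were used by Hassett and Tschinkel \cite{HT00} for symmetric products of K3 surfaces, and by Bogomolov, Halle, Pazuki and Tanimoto \cite{BHPT18} for certain Calabi--Yau threefolds.

Recently, Gong \cite[Theorem~4.7]{Gon26} extended the theorem of Bogomolov and Tschinkel to the four known families of hyperk\"ahler varieties. Xu \cite{Xu26} has since applied this result in proving potential density for Fano varieties of lines on cubic fourfolds. Our purpose is to give a simpler proof of Gong's theorem.

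\begin{theorem}[=Theorem~\ref{thm:main}]
Let $k$ be a number field, and let $X/k$ be a hyperk\"ahler variety of $K3^{[n]}$-type or generalized Kummer type $(n\geq2)$, or of type OG6 or OG10. Suppose that $X$ has a rational Lagrangian fibration over some finite extension of $k$. Then the rational points on $X$ are potentially dense.
\end{theorem}

We deduce it from the following geometric statement.

\begin{theorem}[=Theorem~\ref{thm:cover}]
Let $X$ be a complex hyperk\"ahler variety of known type with a regular Lagrangian fibration. Then there is a dominant rational map $Z\dashrightarrow X$, where $Z$ is a hyperk\"ahler variety of the same deformation type with two regular Lagrangian fibrations $f_i:Z\to B_i$ such that $(f_1,f_2):Z\to B_1\times B_2$ is surjective.
\end{theorem}

\subsection{Methodology}
The plan of dominating $X$ by a twist with two fibrations is due to Gong. In \cite{Gon26}, the twist is found by studying quadratic forms modulo a large prime, with separate arguments in Picard rank two and in higher rank. In higher rank, the second isotropic class is moved by reflections in prime exceptional divisors and is only shown to be movable. The second fibration is then merely rational, and its transversality to the first needs Hamiltonian vector fields and a theorem of Amerik and Campana \cite[Lemma~2.8 and Proposition~2.9]{Gon26}.

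Our contribution is a different choice of twist (Proposition~\ref{prop:twist}). Let $e$ be the class of the fibration. Every rational transcendental class $a$ determines a projective twist $Y$. We fix two orthogonal transcendental classes $b_0,b_1$ of positive square, suitably scaled, and take
$$a=\frac{b_0+\ell b_1}{r},\qquad r=\frac{q(b_0+\ell b_1)}{q(b_0)},\qquad \ell\gg0.$$
Then $Y$ has a second isotropic class $v$, with $(e,v)=1$, such that $(z,e)(z,v)$ is divisible by $r$ for all $z\in\NS(Y)$, up to a denominator independent of $\ell$. By the Hodge index theorem, a class $z$ whose orthogonal hyperplane separates $e$ from $v$ has very negative square, so it does not define a wall. The positive cone of $Y$ may have many walls, but none lies between $e$ and $v$. We thus obtain two regular fibrations on a single model, and their transversality is immediate from Fujiki's relation.

The idea of excluding walls by making squares large appears in \cite{AV17,KV21} and in the rank two case of \cite{Gon26}, where all walls are excluded at once. We share with \cite{Gon26} the following external inputs: the K\"ahlerness of twists, the Amerik--Verbitsky theory of walls, the SYZ theorem for the known types, and the existence of nondegenerate points on abelian varieties. In place of the structure theory of the Shafarevich--Tate group, we use the global Torelli theorem, on which the theory of walls already rests. No result of \cite{Gon26} is assumed.

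\subsection{Notations and terminology}
Varieties are integral, and we fix an embedding $\Qbar\subset\CC$. A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are spanned by a symplectic form. A \emph{hyperk\"ahler variety} is a smooth projective variety whose complex points form such a manifold. It is of \emph{known type} if it lies in one of the four families above. If its dimension is $2n$, a \emph{regular Lagrangian fibration} is a morphism onto a normal projective $n$-fold, with connected fibres and Lagrangian general fibre. A \emph{rational Lagrangian fibration} is a regular one on a birational hyperk\"ahler variety.

We write $q$ for the Beauville--Bogomolov form and $(\cdot,\cdot)$ for its integral bilinear form, so that $q(x)=(x,x)$. It has signature $(3,b_2-3)$ and satisfies Fujiki's relation $\int_Xx^{2n}=c_Xq(x)^n$, with $c_X>0$. For projective $X$, its restriction to $\NS(X)$ has signature $(1,\rho-1)$.

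\section*{Acknowledgement and AI statement}
This paper owes its statement and its overall plan to \cite{Gon26}; other borrowed ideas are credited where they are used. It was written by an AI system and has not been refereed.

\section{Varieties admitting two abelian fibrations}
In this section, we prove the arithmetic part of the theorem. No hyperk\"ahler geometry is involved.

\subsection{Preliminaries on abelian fibrations}
We work over an algebraically closed field of characteristic zero.

\begin{definition}
An \emph{abelian fibration} is a morphism $f:Z\to B$ of projective varieties such that, over some smooth dense open subset $U\subset B$, the restriction $Z_U\to U$ is a torsor under an abelian scheme $A\to U$ of positive relative dimension.
\end{definition}

Regular Lagrangian fibrations are abelian fibrations; see \cite[Section~1]{HM22}. We recall the standard construction of fibrewise multiplication maps, which is also used in \cite{Gon26}. Take a closed point of the generic fibre, of degree $\delta$, and shrink $U$ so that its closure $\Sigma\subset Z_U$ is finite \'etale over $U$. The formula $\varphi(x)=\sum_{y\in\Sigma_{f(x)}}(x-y)$ defines a $U$-morphism $\varphi:Z_U\to A$. It satisfies $\varphi(x+\tau)=\varphi(x)+\delta\tau$ for $\tau\in A_{f(x)}$, so it is surjective. For $m\in\ZZ$, we define a $U$-morphism $\mu_m:Z_U\to Z_U$ by
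\begin{equation}\label{eq:mu}
\mu_m(x)=x+m\varphi(x),\qquad\text{so that}\qquad \mu_m(x+\tau)=\mu_m(x)+(1+m\delta)\tau.
\end{equation}

A point of an abelian variety is \emph{nondegenerate} if it generates a Zariski dense subgroup. Every abelian variety over $\Qbar$ has a nondegenerate $\Qbar$-point \cite[Proposition~3.1]{HT00}. In particular, its rational points are potentially dense.

\subsection{Potential density}
We now translate a fibre of one fibration along the other. The method is that of \cite{HT00}; compare \cite[Section~4]{BHPT18} and \cite[Theorem~2.11]{Gon26}.

\begin{proposition}\label{prop:density}
Let $f:Z\to B$ and $g:Z\to B'$ be abelian fibrations over $\Qbar$ such that $(f,g):Z\to B\times B'$ is surjective. Then the rational points on $Z$ are potentially dense.
\end{proposition}

\begin{proof}
Let $U$, $A$, $\varphi$ and $\mu_m$ be attached to $f$ as above, and fix $p\in U(\Qbar)$. Since $g(Z_p)=B'$, there is a dense open subset $V\subset Z_p$ such that the fibre of $g$ through each point of $V$ is an abelian variety. The set $\varphi(V)$ contains a dense open subset of $A_p$. It therefore contains a nonzero multiple of a nondegenerate point, which is again nondegenerate. Choose $x\in V(\Qbar)$ with $\varphi(x)$ nondegenerate, and put
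$$M=g^{-1}(g(x))\cap Z_U.$$
Then $M$ is an open subset of an abelian variety, it contains $x$, and $f(M)=U$ by the surjectivity of $(f,g)$. Choose a number field $K$ over which all these data are defined and $M(K)$ is dense in $M$. Since $\mu_m(M(K))\subset Z(K)$, it suffices to show that $W=\bigcup_{m\in\ZZ}\mu_m(M)$ is dense in $Z$.

Let $L$ be an ample line bundle on $Z$, and let $s$ be a section of $L$ vanishing on $W$. We must show that $s=0$. Ample line bundles on abelian varieties have no higher cohomology, so $f_*L$ is locally free on $U$ and commutes with base change there. For each $N$, the evaluation maps
$$H^0(Z_{f(y)},L)\longrightarrow\bigoplus_{|m|\leq N}L|_{\mu_m(y)},\qquad y\in M,$$
thus form a morphism of vector bundles on $M$. The points $\mu_m(x)=x+m\varphi(x)$ are dense in $Z_p$, so for large $N$ this map is injective at $y=x$. It is then injective at every $y$ in a dense open subset $M'\subset M$. Hence $s$ vanishes on $f^{-1}(f(M'))$, which is dense in $Z$.
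\end{proof}

\section{Hyperk\"ahlers of known deformation type}
In this section, we construct the twist and prove the main theorem. We use the following facts about hyperk\"ahler manifolds.

\begin{enumerate}
\item[(H1)] A hyperk\"ahler manifold $Y$ is projective if and only if $\NS(Y)$ contains a class of positive square. Birational hyperk\"ahler varieties are deformation equivalent \cite[Theorems~3.11 and~4.6, and erratum]{Huy99}.

\item[(H2)] The monodromy group $\Mon^2(Y)$ has finite index in $O(H^2(Y,\ZZ))$. If a parallel transport operator $H^2(Y,\ZZ)\to H^2(Y',\ZZ)$ preserves the Hodge structures, then $Y$ and $Y'$ are bimeromorphic. See \cite{Ver13}, \cite[Theorem~1.3]{Mar11} and \cite[Theorem~8.2]{BL22}.

\item[(H3)] Assume that $b_2(Y)\geq5$. The primitive MBM classes $z\in\NS(Y)$ satisfy $-C\leq q(z)<0$, where $C$ depends only on the deformation type \cite[Theorem~3.17]{AV20}. Call the hyperplanes $z^\perp\subset H^{1,1}(Y,\RR)$ \emph{walls}, and call the connected components of their complement in the positive cone \emph{chambers}. Each chamber is carried by an integral Hodge isometry onto the K\"ahler cone of a hyperk\"ahler manifold bimeromorphic to $Y$ \cite[Theorem~6.2]{AV15}.

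\item[(H4)] On a hyperk\"ahler variety of known type, every nontrivial nef line bundle $L$ with $q(L)=0$ has a positive power which is the pullback of an ample line bundle under a regular Lagrangian fibration. See \cite[Corollary~1.1]{Mat17}, \cite[Theorem~7.2]{MR21} and \cite[Theorem~2.2]{MO22}. (Where these results are phrased with rational fibrations, they give $\kappa(L)=\nu(L)=n$, and $L$ is then semiample by \cite[Theorem~6.1]{Kaw85}.)
\end{enumerate}

The known types have $b_2=23,7,8,24$, so (H3) applies to them.

\subsection{Twists and their periods}
In this subsection and the next, $X$ is a complex hyperk\"ahler variety with symplectic form $\sigma$, and $f:X\to B$ is a regular Lagrangian fibration. We attach $U$, $\delta$ and $\mu_m$ to $f$ as in \eqref{eq:mu}. Embed $B$ in a projective space $\PP^N$ with Fubini--Study form $\omega$, and let $e=[f^*\omega]\in\NS(X)$ be the pullback of the hyperplane class. Then $e\neq0$, and $q(e)=0$ by Fujiki's relation.

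We first recall Verbitsky's degenerate twistor deformations \cite{Ver15}, described as Shafarevich--Tate twists following Abasheva and Rogov \cite{AR21}. In this description the twists share one underlying smooth manifold, and the maps between them (compare \cite{BT00} and \cite[Lemma~4.6]{Gon26}) are the maps $\mu_m$ themselves.

\begin{lemma}\label{lem:twists}
There is a holomorphic family $(X^t)_{t\in\CC}$ of complex structures on the smooth manifold underlying $X$, with $X^0=X$, such that $\sigma+tf^*\omega$ is a holomorphic symplectic form on $X^t$. For every $t$ and every positive integer $r\equiv1\pmod\delta$, there is a dominant meromorphic map $X^t\dashrightarrow X^{rt}$.
\end{lemma}

\begin{proof}
On the $i$th standard chart of $\PP^N$, the form $\omega$ has a K\"ahler potential, so $\omega=d\alpha_i$ for a smooth $(1,0)$-form $\alpha_i$. Let $V_i\subset X$ be the preimage of this chart. Define a smooth $(1,0)$-vector field $\xi_i$ on $V_i$ by $\iota_{\xi_i}\sigma=f^*\alpha_i$. Along a fibre over $U$, the form $f^*\alpha_i$ is a holomorphic section of the conormal bundle. Since the fibre is Lagrangian, $\xi_i$ restricts to a holomorphic vector field on it. By continuity, $df(\xi_i)=0$ on all of $V_i$.

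As $f$ is proper, the real vector field $t\xi_i+\overline{t\xi_i}$ has a time-one flow $\Phi_i^t:V_i\to V_i$ preserving $f$. On each fibre over $U$, this flow is the translation by $\exp(t\xi_i)$. The Lie derivative of $\sigma$ along the vector field is $d(tf^*\alpha_i)=tf^*\omega$, which is invariant under the flow. Hence
$$(\Phi_i^t)^*\sigma=\sigma+tf^*\omega.$$
The $(1,0)$-form $\alpha_i-\alpha_j$ is closed, so it is holomorphic, and so is $\xi_i-\xi_j$. We have $\Phi_i^t\circ(\Phi_j^t)^{-1}=\exp(t(\xi_i-\xi_j))$ over $U$, and therefore on all of $V_i\cap V_j$. These maps are biholomorphic and depend holomorphically on $t$. We define $X^t$ by pulling back the complex structure of $V_i\subset X$ along $\Phi_i^t$, for each $i$. This proves the first assertion.

Now write $r=1+m\delta$, and let $\Gamma\subset X\times_BX$ be the closure of the graph of $\mu_m$, an algebraic subvariety. By \eqref{eq:mu}, we have
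$$\mu_m\circ\Phi_i^t=\Phi_i^{rt}\circ\mu_m\quad\text{on }V_i\cap X_U.$$
Thus $\Phi_i^t\times\Phi_i^{rt}$ maps $\Gamma\cap(V_i\times V_i)$ onto itself, so $\Gamma$ is also an analytic subset of $X^t\times X^{rt}$. It is the closure of the graph of $\mu_m$, which is holomorphic for the new structures by the same identity, and which maps $X_U$ onto $X_U$. This gives the required map.
\end{proof}

Every $X^t$ is K\"ahler, by \cite[Theorem~A(1)]{Aba24} or \cite[Theorem~4.7]{SV24}. Hence it is a hyperk\"ahler manifold deformation equivalent to $X$. The identity of $H^2(X,\ZZ)$ is a parallel transport operator from $X$ to $X^t$, and $H^{2,0}(X^t)$ is spanned by $\sigma+te$.

We next compare these Hodge structures by means of Eichler transvections, in the spirit of Markman \cite{Mar14}. Let $T=\NS(X)^\perp\subset H^2(X,\QQ)$. For $a\in T$, put
$$X(a)=X^{(a,\sigma)},\qquad E_a(x)=x+(x,a)e-(x,e)a-\tfrac12q(a)(x,e)e.$$
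Using $q(e)=(a,e)=0$, one checks that $E_a$ is an isometry of $H^2(X,\QQ)$ fixing $e$, and that $E_{a+a'}=E_aE_{a'}$. In particular, $\Pi=\{a\in T:E_a\in\Mon^2(X)\}$ is a subgroup of $T$.

\begin{lemma}\label{lem:periods}
Let $a\in T$.
\begin{enumerate}
\item We have $\NS(X(a))_\QQ=E_a(\NS(X)_\QQ)$, and $X(a)$ is projective.
\item Some positive integer multiple of $a$ lies in $\Pi$.
\item If $a\in\Pi$, then $X(a)$ is birational to $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(\sigma,e)=0$, we have $E_a(\sigma)=\sigma+(a,\sigma)e$. So $E_a$ is a rational Hodge isometry from $X$ to $X(a)$. This gives (1) by (H1), and (3) by (H2). For sufficiently divisible $j$, the defining formula shows that $E_{\pm ja}$ preserve $H^2(X,\ZZ)$. A positive power of $E_{ja}$ then lies in $\Mon^2(X)$ by (H2), which gives (2).
\end{proof}

\subsection{Choosing the twist}
The following proposition is the main step of the proof.

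\begin{proposition}\label{prop:twist}
For every $C>0$, there are a twist $Y=X(a)$, a dominant rational map $Y\dashrightarrow X$, and an isotropic class $v\in\NS(Y)_\QQ$ with $(e,v)=1$, such that
\begin{equation}\label{eq:no-wall}
(z,e)(z,v)\geq0\qquad\text{for all }z\in\NS(Y)\text{ with }q(z)\geq-C.
\end{equation}
\end{proposition}

\begin{proof}
Choose $h\in\NS(X)_\QQ$ with $(h,e)=1$, and put $u=h-\frac12q(h)e$. Then $q(u)=0$ and $(u,e)=1$. The space $T$ has two positive directions, so it contains orthogonal classes $b_0,b_1$ of positive square. By Lemma~\ref{lem:periods}(2), we may take them in $\Pi$. Put $c=q(b_0)$, and replace $b_1$ by a multiple so that $q(b_1)/c\in\delta\ZZ$. Fix an integer $D>0$ such that $Db_0/c$ and $D(u-b_0/2)$ lie in $H^2(X,\ZZ)$.

For an integer $\ell$, set
$$b=b_0+\ell b_1\in\Pi,\qquad r=\frac{q(b)}{c}=1+\ell^2\,\frac{q(b_1)}{c},\qquad a=\frac br.$$
Then $r$ is a positive integer congruent to $1$ modulo $\delta$. We choose $\ell$ so large that $2r/D^2>C$. By Lemmas~\ref{lem:twists} and~\ref{lem:periods} and Chow's theorem, $Y=X(a)$ is projective and has a dominant rational map to $X(ra)=X(b)$, which is birational to $X$.

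The class $v=E_a(u)\in\NS(Y)_\QQ$ is isotropic, and $(e,v)=1$. Our choice of $a$ gives $q(a)=(a,b_0)=c/r$, so
$$v=u-a-\frac{c}{2r}\,e,\qquad E_a(a)=a+\frac cr\,e,\qquad E_a(b_0)=b_0+\frac cr\,e.$$
Let $z\in\NS(Y)$. By Lemma~\ref{lem:periods}(1), $z$ is orthogonal to $E_a(T)$. Hence $(z,a)=(z,b_0)=-\frac cr(z,e)$, and we obtain
$$(z,e)=-r\Bigl(z,\frac{b_0}{c}\Bigr)\in\frac rD\,\ZZ,\qquad (z,v)=\Bigl(z,\,u-\frac{b_0}{2}\Bigr)\in\frac1D\,\ZZ.$$
The orthogonal projection of $z$ to the hyperbolic plane $\langle e,v\rangle$ is $(z,v)e+(z,e)v$, and the orthogonal complement of this plane in $\NS(Y)_\QQ$ is negative definite. If $(z,e)(z,v)<0$, it follows that
\[
q(z)\leq2(z,e)(z,v)\leq-\frac{2r}{D^2}<-C.\qedhere
\]
\end{proof}

Condition \eqref{eq:no-wall} places $e$ and $v$ in the closure of one chamber, and this gives the two fibrations.

\begin{theorem}\label{thm:cover}
Let $X$ be a complex hyperk\"ahler variety of known type with a regular Lagrangian fibration. Then there is a dominant rational map $Z\dashrightarrow X$, where $Z$ is a hyperk\"ahler variety of the same deformation type with two regular Lagrangian fibrations $f_i:Z\to B_i$ such that $(f_1,f_2):Z\to B_1\times B_2$ is surjective.
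\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:twist} with the constant $C$ of (H3). Since $q(e+v)=2$, after changing the signs of both $e$ and $v$ if necessary, we may assume that $e+v$ lies in the positive cone of $Y$. The isotropic classes $e$ and $v$ pair positively with $e+v$, so they lie in the closure of this cone.

The walls are defined by integral classes of bounded square, so they are locally finite in the positive cone. Hence $e+v$ lies in the closure of some chamber $\mathcal K$. Fix $w\in\mathcal K$. Let $z$ be a primitive MBM class, with its sign chosen so that $(z,w)>0$. Then $(z,e)+(z,v)\geq0$, while $(z,e)(z,v)\geq0$ by \eqref{eq:no-wall}. So both $(z,e)$ and $(z,v)$ are nonnegative. It follows that the half-lines $w+\RR_{\geq0}e$ and $w+\RR_{\geq0}v$ meet no wall, and therefore stay in $\mathcal K$. As $\mathcal K$ is a cone, its closure contains $e$ and $v$.

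By (H3), there is a hyperk\"ahler manifold $Z$ bimeromorphic to $Y$ with nef isotropic classes $e_1,e_2\in\NS(Z)_\QQ$ such that $(e_1,e_2)=1$. By (H1), $Z$ is projective and of the same deformation type as $X$. It dominates $X$ because $Y$ does. By (H4), each $e_i$ is the pullback of a rational ample class under a regular Lagrangian fibration $f_i:Z\to B_i$. Finally, $e_1+e_2$ is pulled back from $B_1\times B_2$, and
$$\int_Z(e_1+e_2)^{2n}=2^nc_Z>0,\qquad 2n=\dim Z.$$
So the image of $(f_1,f_2)$ has dimension $2n$, and it equals $B_1\times B_2$.
\end{proof}

\subsection{Proof of the main theorem}
It remains to specialize $Z$ to $\Qbar$.

\begin{theorem}\label{thm:main}
Let $k$ be a number field, and let $X/k$ be a hyperk\"ahler variety of $K3^{[n]}$-type or generalized Kummer type $(n\geq2)$, or of type OG6 or OG10. Suppose that $X$ has a rational Lagrangian fibration over some finite extension of $k$. Then the rational points on $X$ are potentially dense.
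\end{theorem}

\begin{proof}
Some birational hyperk\"ahler model of $X_\CC$ has a regular Lagrangian fibration, and this model is of known type by (H1). Theorem~\ref{thm:cover} gives a complex projective variety $Z$, two abelian fibrations $f_i:Z\to B_i$ with $(f_1,f_2)$ surjective, and a dominant morphism $F:Z^\circ\to X_\CC$ from a dense open subset $Z^\circ\subset Z$.

Spread these data out over a finitely generated $\Qbar$-algebra $R\subset\CC$, taking the constant family $X_R$ as the target of $F$. We include in the data the smooth open subsets $U_i\subset B_i$, the abelian schemes over them, and the torsor structures of the $f_i$. After inverting a nonzero element of $R$, the following hold in every fibre over $\operatorname{Spec}R$, by \cite[\S\S8--9]{EGA}: the schemes $Z$ and $B_i$ are projective and geometrically integral, $U_i$ is smooth and nonempty, $f_i$ is a torsor over $U_i$, the morphism $(f_1,f_2)$ is surjective, and $F$ is dominant.

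The fibre over a closed point is then a variety $Z_0$ over $\Qbar$ which satisfies the hypotheses of Proposition~\ref{prop:density} and has a dominant rational map to $X_{\Qbar}$. Over a sufficiently large number field $K\supset k$, this map is defined and $Z_0(K)$ is dense. Hence $X(K)$ is dense.
\end{proof}

\begin{remark}
The deformation type enters only through (H4) and the inequality $b_2\geq5$. Statement (H4) is proved for all deformation types in the recent preprints \cite[Theorem~1.2]{EM26} and \cite{OAI26}. With that input, the proofs of Theorems~\ref{thm:cover} and~\ref{thm:main} apply unchanged whenever $b_2(X)\geq5$, which recovers \cite[Remark~4.8]{Gon26}.
\end{remark}

\end{document}
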